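\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
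\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Quantitative instability via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be an unstable vector in a representation of a semisimple real algebraic group $G$. Solan and Tamam proved that $\log\|gv\|$ is bounded from below, up to an additive constant, by a positive multiple of a Busemann function on the symmetric space of $G$. We give a short proof of their theorem, including its sharp form and its rational form, which goes back to Shah and Yang. We show that a suitable component $w$ of a tensor power $v^{\otimes d}$ is a highest weight vector, so that the bound reduces to the trivial estimate $\|gw\|\le C\|gv\|^d$. The tools are Hilbert's finiteness theorem and the Casimir operator. Neither the Hilbert--Mumford criterion nor Kempf's theorem is used.
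\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\bG$ be a connected semisimple algebraic group over a field $\ell\subseteq\RR$, and let $G=\bG(\RR)$ act on a real vector space $V$ through an algebraic representation. A vector $v\ne0$ is \emph{unstable} if $0$ lies in the Zariski closure of $Gv$. Kempf \cite{kempf} showed that such a vector is contracted to $0$ by a one-parameter subgroup, and singled out the subgroups that do so fastest. In homogeneous dynamics one needs more, namely an answer to the following question:
\begin{quote}\centering
How short can $gv$ be, for an arbitrary $g\in G$?
\end{quote}
The answer is a comparison with a highest weight vector. It was found by Kleinbock, de Saxc\'e, Shah and Yang for $\SL_3$ \cite[\S2]{KSSY}, and was extended to split groups by Shah and Yang \cite[Prop.~2.2]{SY}. Solan and Tamam treat all semisimple groups.

\begin{thm}[{\cite[Thm.~1.1]{ST}}]\label{thm:rational}
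Suppose that $\bG$ and $V$ are defined over $\QQ$, and let $v\in V(\QQ)$ be unstable. There are an irreducible $\QQ$-representation $W$, a highest weight vector $w\in W(\QQ)$, and $a,c>0$ with
\[
\log\|gv\|\ge a\log\|gw\|-c\qquad\text{for all }g\in G.
\]
\end{thm}

Here `highest' refers to some maximal $\QQ$-split torus and some simple system, both depending on $v$.

\subsection{Main results}
\subsubsection{The geometric statement}
Let $K\subseteq G$ be a maximal compact subgroup and $M=K\backslash G$. Given a $K$-invariant norm on $V$, put $f_v(Kg)=\log\|gv\|$. Our purpose is to give a simpler proof of the main theorem of Solan and Tamam.

\begin{thm}[{\cite[Thm.~1.3]{ST}}]\label{thm:main}
Let $V$ be an $\RR$-representation with a $K$-invariant norm, and let $v\in V$ be unstable. There are a Busemann function $\beta$ on $M$ and $a,c>0$ such that:
\begin{enumerate}
\item $f_v\ge a\beta-c$ on $M$.
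\item If $v$ is a highest weight vector, then $f_v=a\beta-c$ on $M$.
\end{enumerate}
\end{thm}

We also obtain the sharp form \cite[Thm.~5.1]{ST}, in which $\beta$ belongs to the fastest shrinking geodesic of $f_v$ and $a$ is the shrinking rate. See Theorem~\ref{thm:sharp}.

\begin{remark}
The printed statement of \cite[Thm.~1.3]{ST} omits the word `unstable', which is assumed in its proof \cite[\S5]{ST}. The hypothesis cannot simply be dropped: if $G$ fixes $v$ then $f_v$ is constant, while Busemann functions on $M$ are unbounded from above.
\end{remark}

\subsubsection{The algebraic statement}
Both inequalities come from the following fact, which involves no norms.

\begin{thm}\label{thm:covariant}
Let $V$ be an $\ell$-representation and let $v\in V(\ell)$ be unstable. There are $d\ge1$ and an equivariant linear projection $\Pi$ of $V^{\otimes d}$, defined over $\ell$, such that $w=\Pi(v^{\otimes d})$ spans a line whose stabilizer is a proper parabolic $\ell$-subgroup of $\bG$.
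\end{thm}

Since $gw=\Pi((gv)^{\otimes d})$, for any choice of norms there is $C>0$ with
\begin{equation}\label{eq:trivial}
\|gw\|\le C\|gv\|^d\qquad\text{for all }g\in G.
\end{equation}

\begin{ex}
Let $\SL_3(\RR)$ act on $3\times3$ matrices by conjugation, and let $v$ be nilpotent of rank two. Then $w=v^2$ is nilpotent of rank one, hence a highest weight vector. The estimate \eqref{eq:trivial} takes the form $\|gv^2g^{-1}\|\le\|gvg^{-1}\|^2$.
\end{ex}

\subsection{On the proof}\hfill

\textbf{The argument:}
Among the irreducible components of all the vectors $v^{\otimes d}$, choose one whose highest weight $\lambda$ minimizes $|\lambda|/d$, and call it $w$. The minimum exists by Hilbert's theorem (Lemma~\ref{lem:attained}). By minimality, all components of $w^{\otimes n}$ have highest weights of length at least $n|\lambda|$. Evaluating the Casimir operator on $w^{\otimes n}$ shows that the moment map at $w$ has length at least $|\lambda|$ (Lemma~\ref{lem:casimir}). This is the equality case of the Cauchy--Schwarz inequality, and it forces $w$ to be a highest weight vector (Lemma~\ref{lem:equality}).

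\textbf{Earlier proofs:}
The proofs in \cite{KSSY,SY} take Kempf's theorem on optimal one-parameter subgroups as their starting point. The further step in \cite{KSSY} is to show that the leading term of $v$ is semistable for a subgroup of a Levi factor; compare Ramanan and Ramanathan \cite[\S1]{RR}. The proof in \cite{ST} constructs a fastest shrinking geodesic by $\operatorname{CAT}(0)$ geometry, proves a uniform bound on the flats containing it, and spreads the bound to $M$ along asymptotic geodesics. For rationality it uses Kempf's theorem and Galois cohomology. In the present proof no direction has to be found in advance. Uniformity in $g$ is automatic from \eqref{eq:trivial}, and rationality holds because Galois conjugation preserves lengths of weights. The fastest shrinking geodesic and a rational contracting one-parameter subgroup are read off from $w$ at the end, in \S\ref{sec:fastest}.

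\textbf{Sources of the ideas:}
That an unstable orbit maps equivariantly to an orbit of highest weight vectors is a theorem of Bogomolov \cite{bogomolov}; see \cite{BT} for a version over perfect fields. Theorem~\ref{thm:covariant} should be seen as a form of that result. The proofs of it known to us go through destabilizing one-parameter subgroups, and our contribution is the direct proof and its use for Theorems~\ref{thm:rational} and~\ref{thm:main}. The ingredients are classical. Lemmas~\ref{lem:attained} and~\ref{lem:casimir} are pieces of the description of the moment polytope by Mumford \cite[Appendix]{ness} and Brion \cite{brion}; for the behavior of $v^{\otimes n}$ as $n\to\infty$ see also \cite{FW}. Recognizing highest weight vectors by the Casimir operator on a tensor power is the idea behind Kostant's quadratic equations, see \cite{lichtenstein}, and Lemma~\ref{lem:equality} is essentially in \cite{DF}. Proposition~\ref{prop:busemann} is contained in \cite[\S3]{ST}, and for complex groups in \cite{hirai}. We prove all of these statements below.

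\subsection{Further research}
The proof of Lemma~\ref{lem:attained} shows that, for a fixed $V$, finitely many projections $\Pi$ serve all unstable vectors. It would be useful to have good bounds on their degrees. Our method is algebraic, and does not address \cite[Conj.~1.5]{ST} on arbitrary convex functions.

\section{Preliminaries}\label{sec:prelim}
We use the basic structure theory and highest weight theory of semisimple groups, as in \cite{borel,knapp}. Representations are algebraic and finite dimensional. We write $G_\CC=\bG(\CC)$, and a subscript $\CC$ on a vector space denotes complexification.

\subsection{Symmetric spaces}\label{sec:sym}
Let $B$ be the Killing form of $\fg=\operatorname{Lie}(G)$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition given by $K$. The norm $|X|=B(X,X)^{1/2}$ on $\fp$ defines a metric $d_M$ on $M$ which is invariant under the right action of $G$. With $o=[K]$ we have $M=o\exp\fp$, and the map $X\mapsto o\exp X$ is isometric on every abelian subspace of $\fp$.

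The \emph{Busemann function} of a unit speed geodesic ray $\gamma$ is
\[
\beta_\gamma(x)=\lim_{t\to\infty}\bigl(d_M(x,\gamma(t))-t\bigr).
\]
We need one general fact, valid in every complete $\operatorname{CAT}(0)$ space: if $d_M(\gamma(t),\gamma'(t))$ is bounded for $t\ge0$, then $\beta_\gamma-\beta_{\gamma'}$ is constant \cite[Cor.~II.8.20]{BH}.

\subsection{Lengths of weights}\label{sec:weights}
Let $\ft$ be a Cartan subalgebra of $\fg_\CC$. Using $B$, we regard roots and weights as elements of $\ft$. They span a real subspace $\ft_\RR$ on which $B$ is positive definite, and $B(\lambda,\nu)\in\QQ$ for any two weights $\lambda,\nu$. Every element of $\fp$ lies in $\ft_\RR$ for some $\ft$.

For a complex representation $E\neq0$, let $r(E)$ be the greatest length of a weight of $E$. This number does not depend on $\ft$, it equals $r(E^*)$, and it vanishes only if $G_\CC$ acts trivially. If $E$ is irreducible with highest weight $\lambda$, then $r(E)=|\lambda|$, and the Casimir operator $\Omega$ acts on $E$ by the scalar
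\begin{equation}\label{eq:casimir}
|\lambda|^2+2B(\lambda,\rho)\ge r(E)^2,
\end{equation}
where $\rho$ is half the sum of the positive roots.

\subsection{The moment map}
Every real representation $V$ has an inner product for which $\fk$ acts by skew-symmetric operators and $\fp$ by symmetric ones. To get one, average a Hermitian inner product on $V_\CC$ over the compact group with Lie algebra $\fk\oplus i\fp$, and restrict its real part to $V$. We fix such inner products, and use the induced ones on tensor products and subrepresentations. For $0\ne x\in V$ define $\mu(x)\in\fp$ by
\[
B(\mu(x),X)=\frac{\langle Xx,x\rangle}{\langle x,x\rangle}\qquad(X\in\fp).
\]
It depends only on the line $\RR x$, and $\mu(x\otimes y)=\mu(x)+\mu(y)$.

\subsection{Highest weight vectors}
\begin{de}\label{de:hw}
A vector $w\ne0$ in a real representation is a \emph{highest weight vector of weight $H$} if there is an Iwasawa decomposition $G=KAN$, with $A=\exp\fa$ and $H\in\fa\subseteq\fp$, such that
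\[
\exp(X)n\,w=e^{B(H,X)}w\qquad(X\in\fa,\ n\in N).
\]
\end{de}
By $\mathfrak{sl}_2$-theory, $H$ then lies in the closed positive Weyl chamber. All conjugates of $AN$ are conjugate under $K$, so the definition covers every choice of a maximal $\RR$-split torus and a simple system.

\subsection{Finite generation}
Hilbert's finiteness theorem says that the invariant polynomials on a representation of a complex semisimple group form a finitely generated algebra \cite[Thm.~5.1.1]{GW}. The following consequence is due to Had\v ziev and Grosshans, see \cite{grosshans}. We include the usual proof. Let $U\subseteq G_\CC$ be the maximal unipotent subgroup given by the positive roots.

\begin{lem}\label{lem:fg}
The algebra $\CC[V_\CC]^U$ is finitely generated.
\end{lem}
\begin{proof}
We may assume that $G_\CC$ is simply connected. Let $E_i$ be its fundamental representations, with highest weight vectors $e_i$, and put $F=\bigoplus E_i$ and $e=(e_i)\in F$. By Hilbert's theorem it suffices to show that the homomorphism
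\[
\CC[V_\CC\oplus F]^{G_\CC}\to\CC[V_\CC]^U,\qquad p\mapsto p(\,\cdot\,,e),
\]
is onto. The target is spanned by weight vectors. The weight of such a vector $q$ is dominant, so it is also the weight of some $\bigotimes e_i^{\otimes n_i}$. By complete reducibility there is an equivariant linear map $T:\bigotimes E_i^{\otimes n_i}\to\CC[V_\CC]$ which sends $\bigotimes e_i^{\otimes n_i}$ to $q$. The polynomial $p(x,y)=T(\bigotimes y_i^{\otimes n_i})(x)$ is invariant, and $p(\,\cdot\,,e)=q$.
\end{proof}

\section{Busemann functions}\label{sec:busemann}
In this section we compute $f_w$ for a highest weight vector $w$. This will give the second part of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:busemann}
Let $w$ be a highest weight vector of weight $H\ne0$. Put $\xi=H/|H|$ and $\gamma(t)=o\exp(-t\xi)$. For every $K$-invariant norm,
\[
f_w=|H|\,\beta_\gamma+\log\|w\|.
\]
\end{prop}
\begin{proof}
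Let $p\in AN$. As $\xi$ lies in the closed positive chamber, the elements $\exp(-t\xi)p^{-1}\exp(t\xi)$, $t\ge0$, stay in a compact set. So the rays $\gamma p^{-1}$ and $\gamma$ are at bounded distance, and by \S\ref{sec:sym} the difference $\beta_\gamma(xp)-\beta_\gamma(x)$ does not depend on $x$. Since $\beta_\gamma(o)=0$, it follows that $p\mapsto\beta_\gamma(op)$ is a continuous homomorphism $AN\to\RR$. It vanishes on $N$, because $\fn=[\fa,\fn]$. Hence, for $X\in\fa$ and $n\in N$,
\[
\beta_\gamma(o\exp(X)n)=\beta_\gamma(o\exp X)=\lim_{t\to\infty}\bigl(|X+t\xi|-t\bigr)=B(\xi,X).
\]
On the other hand $f_w(o\exp(X)n)=B(H,X)+\log\|w\|$, and $M=oAN$.
\end{proof}

\section{Tensor powers of a vector}\label{sec:tensor}
The goal of this section is Theorem~\ref{thm:covariant}. We attach a number to each vector, and compare it with the moment map.

\begin{de}[Slope]
For a nonzero vector $x$ in a real representation, let $S(x)$ be the complex span of $G_\CC x$. Let $m(x)$ be the least value of $r(E)$ over the irreducible subrepresentations $E\subseteq S(x)$. The \emph{slope} of $x$ is
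\[
a(x)=\inf_{n\ge1}\frac{m(x^{\otimes n})}{n}.
\]
\end{de}

\begin{obs}\label{obs:monotone}
Let $T:V^{\otimes d}\to W$ be an equivariant linear map, let $g\in G$, and suppose that $y=T((gv)^{\otimes d})\ne0$. Then $a(y)\ge d\,a(v)$.
\end{obs}
Indeed, $S(y^{\otimes n})$ is a quotient of $S(v^{\otimes dn})$, so that $m(y^{\otimes n})\ge m(v^{\otimes dn})\ge dn\,a(v)$.

\begin{lem}[The slope is attained]\label{lem:attained}
For every $0\ne v\in V$ there is $d\ge1$ with $m(v^{\otimes d})=d\,a(v)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fg}, the algebra $\CC[V_\CC]^U$ is generated by finitely many weight vectors, each homogeneous of positive degree. Let $q_1,\dots,q_s$ be those which do not vanish identically on $O=G_\CC v$, and let $d_i$ and $\lambda_i$ be their degrees and weights.

The dual $S(v^{\otimes d})^*$ is the space of restrictions to $O$ of forms of degree $d$. By complete reducibility, it has a summand of highest weight $\lambda$ exactly when some $U$-invariant form of degree $d$ and weight $\lambda$ has nonzero restriction to $O$. This happens exactly when
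\[
(d,\lambda)=\sum_i n_i(d_i,\lambda_i)\qquad\text{for some integers }n_i\ge0.
\]
In one direction, expand the form in monomials in the generators. In the other, $\prod q_i^{n_i}$ has nonzero restriction because $O$ is irreducible. So the ratios $\lambda/d$ that occur are the convex combinations, with rational coefficients, of the points $u_i=\lambda_i/d_i$, and $a(v)$ is the infimum of their lengths.

It remains to see that the shortest vector $u$ in the convex hull of the $u_i$ is such a combination. Write it as a convex combination $\sum_{i\in I}c_iu_i$ of affinely independent points, with all $c_i>0$. Then $B(u,u_i-u_j)=0$ for $i,j\in I$. Together with $\sum c_i=1$, these linear equations determine the $c_i$, and their coefficients are rational. Hence $c_i\in\QQ$.
\end{proof}

\begin{lem}[The slope bounds the moment map]\label{lem:casimir}
Every nonzero vector $x$ in a real representation satisfies $|\mu(x)|\ge a(x)$.
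\end{lem}
\begin{proof}
We may assume that $\langle x,x\rangle=1$. Write $\Omega=\sum X_i^2-\sum Y_j^2$, where $(X_i)$ and $(Y_j)$ are orthonormal bases of $(\fp,B)$ and $(\fk,-B)$. For $Z\in\fg$ the Leibniz rule gives
\[
\langle Z^2x^{\otimes n},x^{\otimes n}\rangle=n\langle Z^2x,x\rangle+n(n-1)\langle Zx,x\rangle^2.
\]
Since $\langle Y_jx,x\rangle=0$, we get
\[
\langle\Omega x^{\otimes n},x^{\otimes n}\rangle=n\langle\Omega x,x\rangle+n(n-1)|\mu(x)|^2.
\]
The operator $\Omega$ is symmetric, and by \eqref{eq:casimir} its eigenvalues on $S(x^{\otimes n})$ are at least $n^2a(x)^2$. So the left hand side is at least $n^2a(x)^2$. Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\begin{lem}[The equality case]\label{lem:equality}
Let $w\ne0$ be a vector in a real representation $W$, and put $H=\mu(w)$. If $r(W_\CC)\le r\le|H|$ for some $r>0$, then $|H|=r$, the vector $w$ is a highest weight vector of weight $H$, and the stabilizer of $\CC w$ in $\bG$ is a proper parabolic subgroup.
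\end{lem}
\begin{proof}
Choose $\ft$ with $H\in\ft_\RR$. The eigenvalues of $H$ on $W$ are the numbers $B(\nu,H)$, for the weights $\nu$ of $W_\CC$, and
\[
B(\nu,H)\le|\nu|\,|H|\le r|H|\le|H|^2=\frac{\langle Hw,w\rangle}{\langle w,w\rangle}.
\]
As $H$ acts symmetrically, this forces $Hw=|H|^2w$. Equality therefore holds throughout for every weight $\nu$ that occurs in $w$. Thus $|H|=r$, and $w$ is a weight vector of weight $\nu=H$.

If $\alpha$ is a root with $B(\alpha,H)\ge0$, then $|H+\alpha|>r$, so the root space $\fg_\alpha$ kills $w$. Hence $\CC w$ is preserved by the parabolic subalgebra
\[
\fq=\ft\oplus\bigoplus_{B(\alpha,H)\ge0}\fg_\alpha,
\]
and $Xw=B(H,X)w$ for all $X\in\fq$. The stabilizer of $\CC w$ is therefore parabolic. It is proper, since $Hw\ne0$ and $\bG$ has no nontrivial characters. Finally, take an Iwasawa decomposition whose closed positive chamber contains $H$. As $\fq$ is the sum of the eigenspaces of $\operatorname{ad}H$ with nonnegative eigenvalues, it contains $\fa\oplus\fn$. Since $B(H,\fn)=0$, the condition of Definition~\ref{de:hw} holds.
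\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covariant}]
Take $d$ from Lemma~\ref{lem:attained}, and put $r=m(v^{\otimes d})=d\,a(v)$. Write
\[
V_\CC^{\otimes d}=W_{\le r}\oplus W_{>r},
\]
where the summands are the sums of the irreducible subrepresentations $E$ with $r(E)\le r$ and with $r(E)>r$. Let $\Pi$ be the projection to $W_{\le r}$, and let $w=\Pi(v^{\otimes d})$. Then $w\ne0$, since otherwise $S(v^{\otimes d})\subseteq W_{>r}$ and $m(v^{\otimes d})>r$.

The map $\Pi$ is defined over $\ell$. Indeed, each $\sigma\in\Aut(\CC/\ell)$ carries an irreducible subrepresentation $E$ to another one, $\sigma E$. It carries the weights $\nu\in\ft$ of $E$ to the weights $\sigma\nu\in\sigma\ft$ of $\sigma E$, and $B(\sigma\nu,\sigma\nu)=\sigma(B(\nu,\nu))=B(\nu,\nu)$, this number being rational. So $r(\sigma E)=r(E)$, and $\Pi$ commutes with every $\sigma$. In particular $W_{\le r}$, $w$ and the stabilizer of $\CC w$ are defined over $\ell\subseteq\RR$.

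Next, $r>0$. Otherwise $G$ acts trivially on $W_{\le r}$, so the polynomial map $x\mapsto\Pi(x^{\otimes d})$ is equal to $w$ on $Gv$, and hence on its Zariski closure. This is impossible, as the closure contains $0$.

By Lemma~\ref{lem:casimir} and Observation~\ref{obs:monotone},
\[
|\mu(w)|\ge a(w)\ge d\,a(v)=r.
\]
Lemma~\ref{lem:equality}, applied to the real points of $W_{\le r}$, completes the proof. It also shows that
\begin{equation}\label{eq:weight}
\begin{gathered}
w\text{ is a highest weight vector of weight }H=\mu(w),\\
\text{and}\quad|H|=d\,a(v)>0.
\end{gathered}
\end{equation}
\end{proof}

\section{Proof of Theorems \ref{thm:rational} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:covariant} with $\ell=\RR$, and give $V^{\otimes d}$ a $K$-invariant norm. With $H$ as in \eqref{eq:weight}, put $\xi=H/|H|$ and $\gamma(t)=o\exp(-t\xi)$. By \eqref{eq:trivial} and Proposition~\ref{prop:busemann}, for large enough $c>0$,
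\begin{equation}\label{eq:bound}
f_v\ge\tfrac1d\,(f_w-\log C)\ge a(v)\,\beta_\gamma-c.
\end{equation}
This is Part (1).

Now let $v$ itself be a highest weight vector. Its weight is nonzero, as otherwise $Gv=Kv$ would lie on a sphere of a $K$-invariant inner product, which is Zariski closed and misses $0$. Proposition~\ref{prop:busemann} gives $f_v=a\beta+\log\|v\|$ for a Busemann function $\beta$ and some $a>0$. Starting the ray at time $s$ replaces $\beta$ by $\beta+s$, so we can make the additive constant negative. With this choice both parts hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Apply Theorem~\ref{thm:covariant} with $\ell=\QQ$, and let $W$ be the subrepresentation generated by $w$. It is defined over $\QQ$, and it is irreducible because a Borel subgroup of $G_\CC$ preserves $\CC w$. The stabilizer of $\CC w$ contains a minimal parabolic $\QQ$-subgroup. The latter contains a maximal $\QQ$-split torus and determines a simple system for it \cite[\S21]{borel}, and $w$ is a highest weight vector for these choices. The inequality, with $a=1/d$, is \eqref{eq:trivial}.
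\end{proof}

\section{The fastest shrinking geodesic}\label{sec:fastest}
This section is not needed for the theorems above. It shows that \eqref{eq:bound} is the sharp bound of \cite[Thm.~5.1]{ST}. We keep $v,d,\Pi,w,H,\xi,\gamma$ as before, and write $a=a(v)$.

Let $x_s$ be a point at which $f_v$ is minimal on the closed ball of radius $s$ about $o$. In \cite[\S4]{ST} the \emph{shrinking rate} is defined as $-\lim_{s\to\infty}f_v(x_s)/s$, and the \emph{fastest shrinking geodesic} as the limit of the segments from $o$ to $x_s$.

\begin{thm}\label{thm:sharp}
We have $f_v(\gamma(t))=-at+O(1)$ for $t\ge0$. The shrinking rate of $f_v$ is $a$, and its fastest shrinking geodesic is $\gamma$.
\end{thm}
\begin{proof}
In the computations we use the norms of our inner products, which changes $f_v$ by a bounded amount. Let $v_t=\exp(-t\xi)v$. Then $\Pi(v_t^{\otimes d})=\exp(-t\xi)w$ is a nonzero multiple of $w$. So $w^{\otimes n}\otimes v_t$ is the image of $v_t^{\otimes(nd+1)}$ under an equivariant linear map. By Lemma~\ref{lem:casimir} and Observation~\ref{obs:monotone},
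\[
|nda\,\xi+\mu(v_t)|=|\mu(w^{\otimes n}\otimes v_t)|\ge(nd+1)a.
\]
Subtracting $nda$ and letting $n\to\infty$ gives $B(\xi,\mu(v_t))\ge a$. The derivative of $\log\|v_t\|$ is $-B(\xi,\mu(v_t))$, and therefore
\begin{equation}\label{eq:decay}
\|\exp(-t\xi)v\|\le e^{-at}\|v\|\qquad(t\ge0).
\end{equation}
With \eqref{eq:bound}, this proves the first claim.

For $X\in\fp$, expand $w$ in an orthonormal eigenbasis of $X$. Jensen's inequality gives $\|\exp(X)w\|\ge e^{B(H,X)}\|w\|$, so $f_v(o\exp X)\ge aB(\xi,X)-O(1)$ by \eqref{eq:trivial}. Write $x_s=o\exp(-X_s)$, with $X_s\in\fp$ and $|X_s|\le s$. Then
\[
-as-O(1)\le-aB(\xi,X_s)-O(1)\le f_v(x_s)\le f_v(\gamma(s))\le-as+O(1).
\]
Hence $f_v(x_s)/s\to-a$ and $B(\xi,X_s/s)\to1$. The latter implies $X_s/s\to\xi$.
\end{proof}

By \eqref{eq:decay}, a one-parameter subgroup contracts $v$. Kempf's rational version of this statement follows as well.

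\begin{cor}[{\cite{kempf}}]
If $v\in V(\ell)$ is unstable, there is an $\ell$-homomorphism $\tau:\GG_m\to\bG$ with $\tau(t)v\to0$ as $t\to0$.
\end{cor}
\begin{proof}
Let $\bP$ be the stabilizer of $\CC w$, and take $\ft$ and $\fq$ from the proof of Lemma~\ref{lem:equality}. The Lie algebra of $\bP$ is exactly $\fq$: if it contains both $\fg_\alpha$ and $\fg_{-\alpha}$, then their bracket kills $w$, so $B(\alpha,H)=0$. Thus the connected group $\bP(\CC)$ preserves the sum $V^+\subseteq V_\CC$ of the eigenspaces of $H$ with positive eigenvalues. By \eqref{eq:decay}, $v\in V^+$.

Choose a maximal torus $\bT\subseteq\bP$ defined over $\ell$ \cite[Thm.~18.2]{borel}. Its Lie algebra is $\Ad(p)\ft$ for some $p\in\bP(\CC)$, and the weight of $w$ for $\bT$ is $H'=\Ad(p)H$. This element is $\ell$-rational, because $\bT$, $w$ and $B$ are. A positive integer multiple of $H'$ lies in the coroot lattice, so it is the derivative of a cocharacter $\tau$ of $\bT$. A cocharacter is determined by its derivative, so $\tau$ is defined over $\ell$. It contracts $pV^+=V^+$, and in particular $v$.
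\end{proof}

\end{document}
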